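\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\graph}{graph}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tp}{\tilde\psi}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\ip}[1]{\langle #1\rangle}

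\begin{document}
\title{The inverse $F$-curvature flow in ARW spaces without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse $F$-curvature flow (IFCF) $\dot x=-F^{-1}\nu$ near the future singularity of an arbitrary spatially compact ARW space. The curvature function $F$ is concave and homogeneous of degree one on a general convex cone, and satisfies $\sum F_i\ka_i^2\ge\epsilon_0F\ka_{\max}$; examples are the $k$-th roots of all elementary symmetric polynomials. We prove that the flow exists for all times and that the rescaled solution converges smoothly. Neither convexity of the initial hypersurface nor a curvature condition on the limit metric is required. The result does not extend to all concave $F$: if $F(s,1,\dots,1)$ stays bounded as $s\to\infty$, as it does for quotients of elementary symmetric polynomials, then convex hypersurfaces arbitrarily far in the future can become singular in finite time.
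\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Let $N=N^{n+1}$, $n\ge2$, be a globally hyperbolic spacetime with a future end $[\tau_0,0)\times S_0$, $S_0$ compact, on which $\tau=x^0$ is a future directed time function and the metric is
\begin{equation}
\bar g=e^{2\tp}\hat g,\qquad \hat g=-(dx^0)^2+\sigma_{ij}(x^0,x)dx^idx^j,\qquad \tp=f(x^0)+\psi(x^0,x).
\end{equation}
Following Gerhardt \cite{ARW}, $N$ is called \emph{asymptotically Robertson--Walker} (ARW) if, as $\tau\to0$, the function $\psi$ tends to zero and $\sigma_{ij}$ to a Riemannian metric $\bar\sigma_{ij}(x)$, uniformly with all derivatives in space and time, and if $f$ has the following properties. There is $\omega\in\R$ with $\tg=\frac12(n+\omega-2)>0$ such that
\begin{equation}
f'<0,\qquad f\to-\infty,\qquad |f'|^2e^{2\tg f}\to m>0,
\end{equation}
the function $f''+\tg|f'|^2$ has a finite limit, and
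\begin{equation}\label{fder}
|D_\tau^k(f''+\tg|f'|^2)|+|D_\tau^kf|\le c_k|f'|^k\qquad\forall\,k\ge1.
\end{equation}
We put $\ga=\tg/n$.

\begin{defi}
Let $\Gamma\ne\R^n$ be an open, convex, symmetric cone containing the positive cone $\Gamma_+$. A symmetric function $F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is of \emph{class $(C)$} if it is concave and homogeneous of degree one, and
\[
F_i=\frac{\partial F}{\partial\ka_i}>0,\qquad F|_{\partial\Gamma}=0,\qquad F(1,\dots,1)=n.
\]
It is of \emph{class $(C^*)$} if, in addition, for some $\epsilon_0>0$
\begin{equation}\label{star}
\sum_iF_i\ka_i^2\ge\epsilon_0F\max_i\ka_i\qquad\text{in }\Gamma.
\end{equation}
A spacelike hypersurface is \emph{admissible} if its principal curvatures with respect to the past directed normal $\nu$ lie in $\Gamma$.
\end{defi}

Our main result is the following.

\begin{theorem}\label{main}
For every ARW space $N$ there is $\epsilon=\epsilon(N,\bar g)>0$ with the following property. Let $F$ be of class $(C^*)$ and let $M_0\subset\{x^0>-\epsilon\}$ be a smooth, spacelike, admissible graph over $S_0$.

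(i) The solution of
\begin{equation}\label{flow}
\dot x=-F^{-1}\nu
\end{equation}
with initial hypersurface $M_0$ exists, and is smooth and admissible, for all $t\ge0$.

(ii) Write $M(t)=\graph u(t,\cdot)$ and $\tu=ue^{\ga t}$. Then $-c_2\le\tu\le-c_1<0$, and there is $\tu_\infty\in C^\infty(S_0)$ with
\[
\|\tu(t,\cdot)-\tu_\infty\|_{C^k(S_0)}\le C_ke^{-2\ga t}\qquad\forall\,k\ge0.
\]

(iii) The induced metrics satisfy
\[
e^{\frac2nt}g_{ij}\to(\tg^2m)^{1/\tg}(-\tu_\infty)^{2/\tg}\,\bar\sigma_{ij}\qquad\text{in }C^\infty(S_0).
\]

(iv) The second fundamental forms satisfy
\[
F^{-1}|h^j_i-\tfrac1nH\delta^j_i|\le Ce^{-2\ga t},\qquad |h^j_i-\tfrac1nH\delta^j_i|\le Ce^{-\frac1{2n}(n+\omega-4)t}.
\]
\end{theorem}

Existence and convergence are due to Gerhardt \cite{CG,ARW} for $F=H$. Kr\"oner \cite[Theorem 1.2]{Kr} proved them for convex $M_0$ and $F$ of class $(K^*)$, assuming that $\bar\sigma$ has non-negative sectional curvature if $\tg<1$. Enz \cite{Enz} treated the inverse scalar curvature flow. The class $(K^*)$ is defined on $\Gamma_+$ by \eqref{star} together with a condition $(K)$ which is stronger than concavity. Theorem \ref{main} thus removes three hypotheses from Kr\"oner's theorem: convexity, the condition $(K)$, and the sign of the sectional curvature. It applies to the $k$-th root of the elementary symmetric polynomial $H_k$ on its natural cone $\Gamma_k$, for every $1\le k\le n$, and more generally to roots of hyperbolic polynomials, cf.\ Lemma \ref{examples}.

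In Euclidean space the corresponding theorem of Gerhardt \cite{G90} and Urbas \cite{U90} holds in the whole class $(C)$, and one would like to have the same here. This is false.

\begin{theorem}\label{sing}
Let $F$ be of class $(C)$ with $\sup_{s>0}F(s,1,\dots,1)<\infty$, let $\tg>0$, and let $N$ be the ARW space $[-1,0)\times\R^n/\mathbb Z^n$ with the metric $|x^0|^{2/\tg}(-(dx^0)^2+|dx|^2)$. For every $\epsilon>0$ there is a smooth, spacelike, strictly convex graph $M_0\subset\{x^0>-\epsilon\}$ for which the curvature of the solution of \eqref{flow} becomes unbounded in finite time.
\end{theorem}

This applies to the harmonic mean curvature, so $(K^*)$ cannot be replaced by $(K)$ in \cite{Kr}. For products of the usual quotients the two theorems give a complete answer.

\begin{cor}\label{dich}
Let $F$ be the normalized multiple of $\prod_{j=1}^k(H_j/H_{j-1})^{\theta_j}$ on $\Gamma_k$, where $\theta_j\ge0$, $\theta_k>0$ and $\sum\theta_j=1$. The conclusions of Theorem \ref{main} hold for $F$ in every ARW space if and only if $\theta_1>0$. In particular, they hold for $(H_k/H_l)^{1/(k-l)}$, $0\le l<k\le n$, if and only if $l=0$.
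\end{cor}

We do not know whether Theorem \ref{main} holds for those $F$ of class $(C)$ which violate \eqref{star} although $F(s,1,\dots,1)\to\infty$. Our last result concerns the limit $\tu_\infty$.

\begin{prop}\label{limit}
Let $N$, $F$ be as in Theorem \ref{main} and let $\vp\in C^\infty(S_0)$ be negative. For small $\la>0$ the hypersurface $M_0=\graph(\la\vp)$ is admissible, and $|\la^{-1}\tu_\infty-\vp|\le C\la^2$.
\end{prop}

Hence $\tu_\infty$ is in general not constant, even for $F=H$, contrary to the assertion of \cite{Note}. Hung and Wang \cite{HW} found the same phenomenon in hyperbolic space.

Section \ref{S2} fixes the notation. Part (i) of Theorem \ref{main} is proved in Sections \ref{S3}--\ref{S5}. Parts (ii)--(iv) and Proposition \ref{limit} are proved in Sections \ref{S6}--\ref{S8}, and Theorem \ref{sing} and Corollary \ref{dich} in Section \ref{S9}.

We indicate how the proof differs from the convex case. The estimates for $u$, $Du$ and $F$ follow \cite{ARW,Kr}. The assumption on $\bar\sigma$ disappears because we estimate the ambient curvature on bivectors. The real difficulty is the curvature estimate on finite time intervals. Without convexity, the usual maximum principle argument, in the form of \cite{CW,SUW}, works only where the normal has small oscillation. A related difficulty occurs for the Euclidean equation $H_k=f(x,\nu)$; see \cite{Yan,Yang,Hess} for recent progress on such equations. For inverse $H_k$-flows of convex hypersurfaces in Minkowski space see \cite{LWY}.

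We use no inequality special to $H_k$. Instead we look at a latest point of the set where the curvature blows up. The normal must oscillate there. A barrier argument shows that the limit hypersurface then has a convex corner, and a maximum principle for triples of points excludes this corner. The use of an extreme point is modelled on Caffarelli's work on the Monge--Amp\`ere equation \cite{Caf}; for maximum principles in several points see \cite{Kor,IL}.

We close this section with the properties of $f$ and $\hat g$ that will be needed.

\begin{lem}\label{flem}
We have $e^{\tg f}/|\tau|\to\tg\sqrt m$, and $y=\tg\tau f'-1$ satisfies $|(\tau\partial_\tau)^ky|\le c_k\tau^2$ for all $k\ge0$. In particular, $f''=-(\tg\tau^2)^{-1}+O(1)$. Moreover, $\psi$, $\sigma-\bar\sigma$ and all their derivatives are $O(\tau^2)$.
\end{lem}

\begin{proof}
The limit and the case $k=0$ are in \cite[Section 7.3]{CP}, see also \cite[Section 1]{Kr}. The other cases follow by induction from \eqref{fder} and $\tau y'=-y-y^2+\tg\tau^2(f''+\tg|f'|^2)$. For the last claim integrate twice from $\tau=0$.
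\end{proof}

\section{Notations and definitions}\label{S2}

We use the conventions of \cite{CP}. Thus $x_{ij}=h_{ij}\nu$, $\nu_i=h_i^kx_k$ and $h_{ij;k}-h_{ik;j}=\bar R(\nu,x_i,x_j,x_k)$. The principal curvatures are ordered, $\ka_1\ge\dots\ge\ka_n$, and $e_1,\dots,e_n$ are corresponding orthonormal principal directions. We write $\vp_i=\nabla_{e_i}\vp$ for functions other than $F$, and $V^\top$ for the tangential part of a vector $V$. We abbreviate
\[
\T=\sum F_i,\qquad\A=\sum F_i\ka_i^2,\qquad \ell=e^{f}|x^0|.
\]
The function $\ell$ is the natural length scale of $\bar g$.

Quantities with a hat refer to $\hat g$. For a graph we put $v^2=1-\sigma^{ij}D_iuD_ju$ and $\tv=v^{-1}=-\hat\nu^0$. By \cite[Proposition 1.1.11]{CP},
\begin{equation}\label{conf}
e^{\tp}\ka_i=\hat\ka_i+b,\qquad b=d\tp(\hat\nu)=-\tv f'+d\psi(\hat\nu).
\end{equation}
Therefore \eqref{flow} is equivalent to
\begin{equation}\label{scalar}
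\dot x=-\Phi^{-1}\hat\nu,\quad\text{or}\quad\partial_tu=v\Phi^{-1},\qquad\text{where }\Phi=e^{\tp}F=F(\hat\ka_i+b).
\end{equation}

Functions of class $(C)$ have the following standard properties, cf.\ \cite[Sections 2.1, 2.2]{CP}:
\begin{equation}\label{basic}
\begin{gathered}
F_1\le\dots\le F_n,\qquad\T\ge n,\qquad 0<F\le H\le n\ka_1,\qquad|\ka_i|\le n\ka_1,\\
F=\sum F_i\ka_i\le\sum F_i|\ka_i|\le\sqrt{\A\T}.
\end{gathered}
\end{equation}
As a function of symmetric matrices with eigenvalues in $\Gamma$, $F$ is monotone and concave, hence superadditive. At a diagonal matrix we have, for all symmetric $\Xi$,
\begin{equation}\label{second}
F^{ij,kl}\Xi_{ij}\Xi_{kl}\le-2\sum_{\ka_i<\ka_1}\frac{F_i-F_1}{\ka_1-\ka_i}\,\Xi_{1i}^2.
\end{equation}
The next lemma is a case of Yuan's partial uniform ellipticity \cite{Yuan}.

\begin{lem}\label{partial}
Let $F$ be of class $(C)$. There is $c=c(\Gamma)>0$ such that $F_i\ge c\T$ whenever $\ka_i<0$.
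\end{lem}

\begin{proof}
Let $l\ge1$ be the largest number of negative entries of an element of $\Gamma$, and fix such an element $\mu$, $\mu_1\ge\dots\ge\mu_n$. Concavity and homogeneity give $\sum F_j(\ka)\mu_j\ge F(\mu)>0$, so $|\mu_n|F_n\le n\mu_1F_{n-l}$. If $\ka_i<0$, then $i>n-l$, and $F_i\ge F_{n-l}\ge cF_n\ge c\T/n$.
\end{proof}

We shall also need an integrated form of \eqref{star}.

\begin{lem}\label{growth}
Let $F$ be of class $(C^*)$, $\la\in\Gamma$ and $R\ge2\max|\la_i|$. If $\beta_1\ge R$ and $\beta_i\ge\la_i+2\la_i^2/R$ for $i\ge2$, then $\beta\in\Gamma$ and $F(\beta)\ge(\beta_1/R)^{\epsilon_0}F(\la)$.
\end{lem}

\begin{proof}
Replace $\la_1$ by $R$, which increases $F(\la)$, and put $\la_i(s)=\la_i/(1-s\la_i)$ for $0\le s<1/R$. Since $\la_i'=\la_i^2$, this curve stays in $\Gamma$, and \eqref{star} yields $(\log F)'\ge\epsilon_0\la_1=\epsilon_0(\log\la_1)'$ along it. Stop when $\la_1(s)=\beta_1$. For $i\ge2$ we then have $\la_i(s)=\la_i+s\la_i^2/(1-s\la_i)\le\beta_i$.
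\end{proof}

\begin{lem}\label{examples}
After normalization, the following functions are of class $(C^*)$:

(i) the smooth functions of class $(K^*)$ which are homogeneous of degree one;

(ii) $G^{1-\theta}H^\theta$, where $G$ is of class $(C)$ and $0<\theta<1$;

(iii) $P^{1/d}$, where $P$ is a symmetric hyperbolic polynomial of degree $d$, positive on its G\aa rding cone $\Gamma\supset\Gamma_+$.
\end{lem}

\begin{proof}
In (i), $F$ is concave by \cite[Lemma 2.2.14]{CP}, and $\A\ge\epsilon_0FH$ by definition. In the other cases we show $F_i\ge cF/H$, which implies \eqref{star}. This is clear in (ii). In (iii), $P^{1/d}$ is concave and $s\mapsto P(\ka_1,\dots,\ka_i-s,\dots,\ka_n)$ has only real roots $s_j$ for $\ka\in\Gamma$, see \cite{Gar}. They are positive since $\Gamma_+\subset\Gamma$, and one of them is at most $H$ since $\Gamma\subset\{H>0\}$. Hence $\partial_i\log P=\sum s_j^{-1}\ge1/H$.
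\end{proof}

We turn to the evolution equations and put
\[
\cL=F^2\frac d{dt}-F^{ij}\nabla_i\nabla_j.
\]
By a \emph{parabolic maximum} of a function $W$ on the flow we mean a local maximum, at a positive time, with respect to points at earlier or equal times. There $\nabla W=0$ and $\cL W\ge0$. For a function $\vp$ on $N$ the Gauss formula gives
\begin{equation}\label{evfun}
\cL\vp=-2F\,d\vp(\nu)-\sum F_i\bar\nabla^2\vp(e_i,e_i).
\end{equation}
By \cite[Lemmas 2.3.4, 2.4.1]{CP}, see also \cite[Section 5]{Kr},
\begin{align}
\cL\log F&=\A+\sum F_i\bar R(\nu,e_i,\nu,e_i)-\sum F_i(\nabla_i\log F)^2,\label{evF}\\
\cL h^1_1&\le2F\ka_1^2+F^{ij,kl}h_{ij;1}h_{kl;1}+C(n)\big(|\bar R|\ka_1+|\bar\nabla\bar R|\big)\T.\label{evh}
\end{align}
In \eqref{evh} we have dropped the terms $-\A\ka_1-2F^{-1}(\nabla_1F)^2$, and the norms are those of the components in the frame $\nu,e_1,\dots,e_n$. The next lemma will be applied to both $\bar g$ and $\hat g$.

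\begin{lem}\label{evV}
Let spacelike hypersurfaces of a Lorentzian manifold move by $\dot x=-\Phi^{-1}\nu$, where $\Phi=F(\ka_i+b)$ for some function $b$. Let $V$ be an ambient vector field and $\vt=-\ip{V,\nu}$. Then
\begin{equation}\label{gradV}
\vt_i=-\ka_i\ip{V,e_i}-\ip{\bar\nabla_{e_i}V,\nu},
\end{equation}
\begin{align*}
\Phi^2\dot\vt-F^{ij}\vt_{ij}={}&-\vt\sum F_i\ka_i^2-\T\,db(V^\top)+\Big(\Phi+\sum F_i\ka_i\Big)\ip{\bar\nabla_\nu V,\nu}\\
&+\sum F_i\big\{2\ka_i\ip{\bar\nabla_{e_i}V,e_i}+\ip{\bar\nabla^2_{e_i,e_i}V,\nu}+\bar R(\nu,e_i,V^\top,e_i)\big\}.
\end{align*}
\end{lem}

\begin{proof}
The Weingarten equation gives \eqref{gradV}. With $V^k=\ip{V,e_k}$, another differentiation gives
\[
\vt_{ii}=\ka_i^2\vt-V^kh_{ik;i}-2\ka_i\ip{\bar\nabla_{e_i}V,e_i}-\ka_i\ip{\bar\nabla_\nu V,\nu}-\ip{\bar\nabla^2_{e_i,e_i}V,\nu}.
\]
From $\dot\nu=\Phi^{-2}\nabla\Phi$ we get $\Phi^2\dot\vt=\Phi\ip{\bar\nabla_\nu V,\nu}-\sum F_iV^kh_{ii;k}-\T\,db(V^\top)$. Now use the Codazzi equation.
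\end{proof}

\section{$C^0$-estimates---Existence for all times}\label{S3}

Equation \eqref{scalar} is parabolic and has a unique admissible solution on a maximal interval $[0,T^*)$. Since $\partial_tu>0$, the leaves stay in $\{x^0>-\epsilon\}$. We shall decrease $\epsilon$ finitely many times, depending only on $N$. Unless stated otherwise, the positive constants $c,C$ may depend on $N$, $F$ and $M_0$, but not on $t$.

\begin{lem}\label{C0}
On $[0,T^*)$ we have $-c_2\le\tu\le-c_1<0$ and $c\le\ell\,e^{(\ga+\frac1n)t}\le C$.
\end{lem}

\begin{proof}
By \eqref{conf} and Lemma \ref{flem}, the slice $\{x^0=\tau\}$ satisfies $e^{\tp}\ka_i=(\tg|\tau|)^{-1}(1+O(\tau^2))$. Comparing $M(t)$ with the slices that touch it, we obtain for a.e.\ $t$
\[
\frac d{dt}\log(-\min u)\le-\ga+C\max u^2,\qquad\frac d{dt}\log(-\max u)\ge-\ga-C\max u^2,
\]
where $C=C(N)$. For small $\epsilon$ the first inequality gives $|u|\le\epsilon e^{-\ga t/2}$. The error terms are therefore integrable, and the first claim follows. The second holds because $e^f$ is comparable to $|u|^{1/\tg}$.
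\end{proof}

\section{$C^1$-estimates---Existence for all times}\label{S4}

In the first three lemmas of this section $\hat\nu,e_1,\dots,e_n$ is a $\hat g$-orthonormal frame with $\hat\nu^0=-\tv<0$. Norms refer to the Riemannian metric $(dx^0)^2+\sigma$, and the constants depend only on $N$.

\begin{lem}\label{frame}
The vectors of the frame, and the exterior products of two of them, have norm at most $2\tv$. For $e=e_i$ and $q=\tv^2-(e^0)^2$ we have $q\ge1$ and $|\hat\nu\wedge e|^2=2q-1$.
\end{lem}

\begin{proof}
The frame is the image of an orthonormal frame containing $-\partial_0$ under a boost with singular values $s,1,\dots,1,s^{-1}$, where $1\le s\le2\tv$. This proves the first claim. Let $\beta=\hat\nu\wedge e$. The vector $\hat\nu^0e-e^0\hat\nu$ is tangent to the slice, has the components $\beta^{0j}$, and has squared length $q$. Since $\hat g(\beta,\beta)=-1$, the purely spatial part of $\beta$ has squared norm $q-1$.
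\end{proof}

\begin{lem}\label{C1}
At a spatial maximum of $\tv$,
\begin{equation}\label{vineq}
\Phi^2\dot{\tv}\le-\tfrac12\tv\sum F_i\hat\ka_i^2-\big(cu^{-2}\tv(\tv^2-1)-C\tv^3\big)\T.
\end{equation}
Consequently $\tv\le\max(2,\sup_{M_0}\tv)$ on $[0,T^*)$, if $\epsilon$ is small.
\end{lem}

\begin{proof}
Apply Lemma \ref{evV} to $\hat g$ and $V=-\partial_0$. Then $\vt=\tv$ and $dx^0(V^\top)=\tv^2-1$. By Lemma \ref{frame}, $|V^\top|+|V^\top\wedge e_i|\le C\tv^2$, and so $|\hat R(\hat\nu,e_i,V^\top,e_i)|\le C\tv^3$. The derivatives of $V$ are $O(u^2)$, and $\Phi=\sum F_i\hat\ka_i+b\T$ with $|b|\le C\tv/|u|$. Thus
\[
\Phi^2\dot{\tv}\le-\tv\sum F_i\hat\ka_i^2-\T\,db(V^\top)+C\tv^2\sum F_i|\hat\ka_i|+C\tv^3\T.
\]
Next,
\[
db(V^\top)=\hat\nabla^2\tp(V^\top,\hat\nu)+\sum\hat\ka_i\,\hat g(V,e_i)\,d\tp(e_i).
\]
As $\hat\nabla^2\tp=f''(dx^0)^2+O(1)$, the first term equals $-f''\tv(\tv^2-1)+O(\tv^3)$. At a critical point \eqref{gradV} gives $|\hat\ka_i\,\hat g(V,e_i)|\le Cu^2\tv^2$, so the second term is $O(\tv^3)$. Now \eqref{vineq} follows from $f''\le-cu^{-2}$ and Young's inequality. Its right-hand side is negative if $\tv\ge2$ and $\epsilon$ is small.
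\end{proof}

The following lemma makes the curvature assumption of \cite{Kr} unnecessary.

\begin{lem}\label{ambient}
If $\epsilon$ is small, then in $\{x^0>-\epsilon\}$
\begin{equation}\label{convex}
\bar\nabla^2x^0\ge\tfrac12|f'|\big((dx^0)^2+\sigma\big),
\end{equation}
and $\bar R(\nu,\bar e,\nu,\bar e)\ge c\ell^{-2}$ for all $\bar g$-orthonormal pairs $\nu,\bar e$ with $\nu$ timelike.
\end{lem}

\begin{proof}
The formula for conformal changes gives $\bar\nabla^2x^0=-2f'(dx^0)^2-f'\hat g+O(1)$, which implies \eqref{convex}. With $\hat\nu=e^{\tp}\nu$ and $e=e^{\tp}\bar e$ we also have
\[
e^{2\tp}\bar R(\nu,\bar e,\nu,\bar e)=\hat R(\hat\nu,e,\hat\nu,e)+\Pi(e,e)-\Pi(\hat\nu,\hat\nu),
\]
where
\[
\Pi=\hat\nabla^2\tp-d\tp\otimes d\tp+\tfrac12\hat g(d\tp,d\tp)\hat g=(f''-|f'|^2)(dx^0)^2-\tfrac12|f'|^2\hat g+\Pi'
\]
and $\Pi'$ is bounded. The contribution of $\Pi'$ is, up to sign, the Kulkarni--Nomizu product of $\hat g$ and $\Pi'$ evaluated on $\hat\nu\wedge e$. By Lemma \ref{frame} it is $O(q)$, and so is the contribution of $\hat R$. Hence, using $q\ge1$,
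\[
e^{2\tp}\bar R(\nu,\bar e,\nu,\bar e)\ge(|f'|^2-f'')q-|f'|^2-Cq\ge(-f''-C)q\ge c\tau^{-2}.\qedhere
\]
\end{proof}

We now return to the metric $\bar g$ and to $\bar g$-orthonormal frames. Since $\tv$ is bounded and the $j$-th derivatives of $\tp$ are $O(|\tau|^{-j})$, the components of $\bar\nabla^j\bar R$ in the frame $\nu,e_i$ are $O(\ell^{-2-j})$. If $V$ is a vector field with $\bar\nabla^jV=O(\ell^{-j})$ for $j\le2$, then Lemma \ref{evV} with $b=0$ and \eqref{basic} give
\begin{equation}\label{theta}
\vt_i=-\ka_i\ip{V,e_i}+O(\ell^{-1}),\qquad\cL\vt=-\vt\A+O\big(\ell^{-1}\sqrt{\A\T}+\ell^{-2}\T\big).
\end{equation}
If $V$ is moreover a past directed unit field, then $\vt\ge1$, and
\begin{equation}\label{unit}
|V^\top|^2=\vt^2-1,\qquad\cL\vt\le-\tfrac12\A+C\ell^{-2}\T.
\end{equation}
This applies to $V=-e^{-\tp}\partial_0$, for which $\vt=\tv$. Finally, \eqref{evfun}, \eqref{convex} and Lemma \ref{C0} give
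\begin{equation}\label{utilde}
|\nabla\tu|\le C\ell^{-1},\qquad\cL\tu\le C\ell^{-1}F-c\ell^{-2}\T,
\end{equation}
where we have dropped the negative term $\ga F^2\tu$.

\section{$C^2$-estimates---Existence for all times}\label{S5}

\begin{lem}\label{Fbound}
On $[0,T^*)$ we have $c\le\ell F\le C$. The lower bound holds for all $F$ of class $(C)$.
\end{lem}

\begin{proof}
By \eqref{evF} and Lemmas \ref{ambient} and \ref{C0}, $\frac d{dt}\min F^2\ge ce^{2(\ga+1/n)t}$ for a.e.\ $t$. Integration gives the lower bound. For the upper bound let $W=\log F+4\tv+\mu\tu-(\ga+\frac1n)t$, which differs from $\log(\ell F)$ by a bounded function. If $\mu$ is large, \eqref{evF}, \eqref{unit} and \eqref{utilde} imply $\cL W\le-\A+C\mu\ell^{-1}F$. Since $\A\ge\epsilon_0F^2/n$, the quantity $\ell F$ is bounded at every parabolic maximum of $W$.
\end{proof}

The next lemma contains the usual treatment of the third order terms, cf.\ \cite{CW,SUW}.

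\begin{lem}\label{C2}
Let $\phi$ be smooth. At a parabolic maximum of $\log\ka_1+\phi$ where $\ell\ka_1\ge1$ and $|\nabla\phi|\le2n\ka_1$, we have
\[
0\le\cL\phi-\tfrac12\sum F_i\phi_i^2+C_0\A+C\ell^{-2}\T.
\]
Here $C_0=2/\epsilon_0+96n^2$, and $C$ is independent of $\phi$.
\end{lem}

\begin{proof}
Extend $e_1$ to a vector field $\xi$ with constant components in normal coordinates. The function $h(\xi,\xi)/g(\xi,\xi)$ touches $\ka_1$ from below and satisfies \eqref{evh} at the point in question. Hence $h_{11;i}=-\ka_1\phi_i$ and
\[
0\le\cL\phi+2F\ka_1+C\ell^{-2}\T+I,\qquad I=\sum F_i\phi_i^2+\ka_1^{-1}F^{ij,kl}h_{ij;1}h_{kl;1}.
\]
By \eqref{star}, $2F\ka_1\le2\A/\epsilon_0$. If $\ka_n\le-\ka_1/4$, then $F_n\le16\A\ka_1^{-2}$, and concavity gives
\[
I\le-\tfrac12\sum F_i\phi_i^2+\tfrac32F_n|\nabla\phi|^2\le-\tfrac12\sum F_i\phi_i^2+96n^2\A.
\]
Otherwise $\ka_1-\ka_i\le\frac54\ka_1$ for all $i$. The Codazzi equation gives $h_{1i;1}=-\ka_1\phi_i+O(\ell^{-2})$, so that $\frac85\ka_1^{-2}h_{1i;1}^2\ge\frac32\phi_i^2-C\ell^{-2}$. By \eqref{second},
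\[
I\le\sum F_i\phi_i^2-\tfrac32\sum(F_i-F_1)\phi_i^2+C\ell^{-2}\T,
\]
and we conclude with $F_1|\nabla\phi|^2\le4n^2\A$.
\end{proof}

\emph{For the rest of this section we assume $T^*<\infty$.} Then $\ell$ and $F$ lie between positive constants, $u$ is uniformly Lipschitz in $(t,x)$, and the leaves converge to a Lipschitz graph as $t\to T^*$. Let $\Sigma$ be the set of all limits of sequences $X_k\in M(t_k)$ with $t_k\to T^*$ and $\ka_1(t_k,X_k)\to\infty$. It is a compact subset of this graph.

The set $\Sigma$ is not empty. Otherwise the principal curvatures would stay in a compact subset of $\Gamma$, because $F\ge c$ and $F|_{\partial\Gamma}=0$. The equation for $-u$ would then be uniformly parabolic and concave in the second derivatives. Krylov's $C^{2,\alpha}$-estimate \cite[Section 5.5]{Kry} and the Schauder estimates would bound all derivatives, and the flow would extend beyond $T^*$.

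Let $X_0\in\Sigma$ be a point where $x^0|_\Sigma$ is maximal. We use coordinates $X=(x,z)\in\R^n\times\R$ centred at $X_0$, where $x$ is a chart of $S_0$ and $z=x^0(X_0)-x^0$. A dot denotes the Euclidean scalar product, and coordinate vectors are measured in the Euclidean norm; on the leaves this norm is uniformly equivalent to the induced one. The leaves are graphs $z=w(t,x)$ with $w(T^*,0)=0$, and
\begin{equation}\label{conormal}
\ip{\nu,\cdot}=-\mathfrak n\,(dz-Dw\cdot dx),\qquad c\le\mathfrak n\le C.
\end{equation}
Put $\chi=-z-|X|^4$. By \eqref{convex} and the choice of $X_0$ we have, near the origin,
\begin{equation}\label{chi}
\bar\nabla^2\chi(\xi,\xi)\ge c|\xi|^2,\qquad\chi(0)=0,\qquad\chi<0\ \text{ on }\Sigma\setminus\{0\}.
\end{equation}
Let $Z_\rho=[T^*-\rho,T^*)\times\{|x|\le\rho\}$, and let $K\subset\R^n$ be the set of accumulation points of $Dw(t,x)$ as $(t,x)\to(T^*,0)$. It is compact, consists of spacelike slopes, and satisfies
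\begin{equation}\label{usc}
\sup_{Z_\rho}\operatorname{dist}(Dw,K)\to0\qquad\text{as }\rho\to0.
\end{equation}

\begin{lem}\label{osc}
$K$ contains more than one point.
\end{lem}

\begin{proof}
Otherwise $\nu$ has a limit at $(T^*,0)$. Extend this limit to a smooth past directed unit field $V$, and let $\vt=-\ip{V,\nu}$ and $\La=2C_0+6$. For small $\rho$ we have $|V^\top|\le1/\La$ on $Z_\rho$. By \eqref{chi} we can choose $0<\delta\le\rho$ such that $\eta=\chi+\delta$ is negative on $\Sigma\cap\{|x|=\rho\}$. Note that $\eta\le C\rho$ on $Z_\rho$.

By the definition of $\Sigma$, the function $W=\eta^4\ka_1e^{\La\vt}$ is bounded on the parabolic boundary of $Z_\rho\cap\{\eta\ge0\}$. Since $0\in\Sigma$ and $\eta(0)>0$, it is unbounded on this set. So it has interior parabolic maxima at which $\eta\ka_1$ is arbitrarily large.

At such a point let $\phi=\La\vt+4\log\eta$. By \eqref{theta}, $|\nabla\phi|\le n\ka_1+C/\eta\le2n\ka_1$, and
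\[
4\eta^{-2}\sum F_i\eta_i^2=\tfrac14\sum F_i(\phi_i-\La\vt_i)^2\le\tfrac12\sum F_i\phi_i^2+\A+C\T.
\]
Moreover, $\cL\eta\le CF-c\T$ by \eqref{evfun} and \eqref{chi}. Lemma \ref{C2} and \eqref{unit} now yield
\[
0\le-2\A+CF/\eta+(C-c/\eta)\T
\]
with constants independent of $\rho$ and $\delta$. The last term is negative if $\rho$ is small. If $\eta\ka_1$ is large, then $CF/\eta\le\A$ by \eqref{star}. This is a contradiction.
\end{proof}

Let $p_+,p_-\in K$ have maximal distance $2J>0$. After a rotation of the chart, $p_+-p_-=2J\ee$ with $\ee=(1,0,\dots,0)$. Expanding $|p-p_\mp|^2\le4J^2$ gives
\begin{equation}\label{diam}
\pm(p-p_\pm)\cdot\ee\le-\frac{|p-p_\pm|^2}{4J}\qquad\forall\,p\in K.
\end{equation}
We introduce the linear forms and vectors
\[
\alpha_\pm(x,z)=z-p_\pm\cdot x,\qquad E_\pm=\pm(\ee,\,p_\pm\cdot\ee).
\]
They satisfy $\alpha_\pm(E_\pm)=0$ and $E_++E_-=(0,2J)$. The next lemma says that the limit hypersurface has a corner.

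\begin{lem}\label{corner}
As $s\downarrow0$, we have $s^{-1}\big(\pm s\ee,\,w(T^*,\pm s\ee)\big)\to E_\pm$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider the upper sign. From \eqref{usc} and \eqref{diam} we get $w(T^*,s\ee)-sp_+\cdot\ee\le o(s)$. If the claim fails, there are therefore $c_*>0$ and a sequence $s\to0$ with
\begin{equation}\label{drop}
w(T^*,s\ee)-sp_+\cdot\ee\le-c_*s.
\end{equation}
Write $x=(x^1,x')$ and consider, on the flow,
\[
\vp=1+\frac{x^1}s-L\,\frac{|x'|^2+\alpha_+^2}{s^2}-\frac{2(T^*-t)}{s^2},\qquad\Omega_s=\{t<T^*,\ \vp\ge0,\ x^1\le s\}.
\]
On $\Omega_s$ we have $\vp\le2$, $|x^1|\le s$, $T^*-t\le s^2$ and $|x'|^2+\alpha_+^2\le2s^2/L$. At a point of $\Omega_s$ with $x^1=s$, \eqref{drop} would give $\alpha_+\le-c_*s+C|x'|+Cs^2$. We fix $L$ so large that this is impossible for small $s$. Then $\vp=0$ on the parabolic boundary of $\Omega_s$. In $\Omega_s$ we have $|d\vp|\le C/s$ and $\cL\vp\le Cs^{-2}\T$, because $F\le C$ and $\T\ge n$.

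Let $\nu_p$ be the past directed unit normal at the origin which belongs to the slope $p$. By \eqref{conormal} and \eqref{diam}, $\ip{E_+,\nu_p}\le-c|p-p_+|^2$ for $p\in K$. Also $-\ip{\nu_{p_+},\nu_p}\le1+C|p-p_+|^2$. We fix a small $\delta>0$, let $V=-E_++\delta\nu_{p_+}$ have constant components, and put $\vt=-\ip{V,\nu}$. By \eqref{usc},
\begin{equation}\label{top}
\vt\le\delta-c|Dw-p_+|^2+o(1)\qquad\text{on }\Omega_s,\text{ as }s\to0.
\end{equation}
Now let
\[
W=\vt+\ve(e^{\beta\vp}-1),
\]
where we choose first $\beta$ large, then $\ve$ small, and then $s$ small. Along a sequence tending to $(T^*,0)$ with $Dw\to p_+$, the function $W$ tends to $\delta+\ve(e^\beta-1)$. On the parabolic boundary, $W\le\delta+o(1)$. Hence $W$ has an interior parabolic maximum with $W\ge\delta$.

At this point $\vt\ge\delta-\ve e^{2\beta}\ge\delta/2$, so $\cL\vt\le C\T$ by \eqref{theta}. By \eqref{top}, $Dw$ is as close to $p_+$ as we wish, and hence $\xi=-V^\top$ is as close to $E_+$ as we wish. Since $d\vp(E_+)=1/s$, we get $d\vp(\xi)\ge1/(2s)$. Thus there is an index $i$ with $\xi_i\vp_i\ge1/(2ns)$, where $\xi_i=\ip{\xi,e_i}$. Multiplying $W_i=0$ by $\xi_i$ and using \eqref{theta}, we find
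\[
\ka_i\xi_i^2=-\ve\beta e^{\beta\vp}\xi_i\vp_i+O(1)<0.
\]
So $\ka_i<0$, and Lemma \ref{partial} gives $F_i\vp_i^2\ge cs^{-2}\T$. We arrive at
\[
0\le\cL W\le C\T+\ve\beta e^{\beta\vp}(C-c\beta)s^{-2}\T
\]
with $c,C$ independent of $\beta,\ve,s$. For our choice of the parameters the right-hand side is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
We show that the corner contradicts the bounds $c\le F\le C$. We shall choose, in this order, $\La$ large, $\rho$ small, $\mu$ large and $r$ small. The constants $c,C$ may depend on $J$, but not on these four parameters.

\emph{Step 1: a maximum on triples of points.} For $a\in\R^{n+1}$ let
\[
q_\pm(a)=\alpha_\pm(a)+\La\,\alpha_\pm(a)^2-(2J+1)|a-E_\pm|^2.
\]
Let $M=M(T^*-r^2)$. For $X=(x,z)$, $Y_+$, $Y_-\in M$ put $a_\pm=(Y_\pm-X)/r$, and consider
\[
W=q_+(a_+)+q_-(a_-)+\mu\chi(X)
\]
on the compact set $\mathcal D$ of all triples with $|x|\le\rho$ and $|a_\pm-E_\pm|\le\La^{-2}$. By Lemma \ref{corner}, the triple above the points $0,r\ee,-r\ee$ belongs to $\mathcal D$ for small $r$, and its value tends to zero. So $\max_{\mathcal D}W\ge-o(1)$ as $r\to0$. We claim that the maximum is attained in the interior of $\mathcal D$.

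By \eqref{diam}, we have for $p\in K$ and $y\in\R^n$
\[
(p-p_\pm)\cdot y\le-\frac{|p-p_\pm|^2}{4J}+|p-p_\pm|\,|y\mp\ee|\le J|y\mp\ee|^2.
\]
Integrating $Dw-p_\pm$ along a segment and using \eqref{usc}, we obtain $\alpha_\pm(a_\pm)\le J|a_\pm-E_\pm|^2+\frac18\La^{-4}$ on $\mathcal D$, if $\rho$ and $r$ are small. Also $\La|\alpha_\pm(a_\pm)|\le C/\La\le1$. Hence
\begin{equation}\label{Wup}
W\le\tfrac12\La^{-4}-|a_+-E_+|^2-|a_--E_-|^2+\mu\chi(X)\qquad\text{on }\mathcal D.
\end{equation}
As $r\to0$, the points $X$ of triples in $\mathcal D$ can accumulate only at $\Sigma$. Indeed, near any other point $D^2w$ stays bounded, so that $a_++a_-$ would be within $o(1)$ of $T_XM$. But $a_++a_-$ is within $2\La^{-2}$ of $(0,2J)$, whose distance from $T_XM$ is at least $c$.

Choose $\mu\ge\La^2$ such that $\mu\chi\le-1$ on $\Sigma\cap\{|x|=\rho\}$. Since $\chi\le0$ on $\Sigma$, \eqref{Wup} shows that for small $r$ a maximizing triple has $|a_\pm-E_\pm|<\La^{-2}$ and $|x|<\rho$. This proves the claim. We fix such a triple, and may assume $r\mu\le1/\La$.

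\emph{Step 2: first and second variation.} Let
\[
\theta_\pm=dq_\pm(a_\pm),\qquad\theta_0=\theta_++\theta_--r\mu\,d\chi.
\]
Then $|\theta_\pm-\alpha_\pm|+|\theta_0-\alpha_+-\alpha_-|\le C/\La$. The first variation shows that $\theta_\pm$ vanishes on $T_{Y_\pm}M$ and $\theta_0$ on $T_XM$. By \eqref{conormal}, the numbers $k_\pm=\theta_\pm(\nu(Y_\pm))$ and $k_0=\theta_0(\nu(X))$ therefore lie in $[c,C]$. Moreover, $T_XM$ contains a vector $\xi_0$ within $C/\La$ of $\frac12(E_+-E_-)$. Since $\alpha_\pm(\frac12(E_+-E_-))=\mp J$,
\begin{equation}\label{transv}
|\xi_0|\le C,\qquad|\theta_\pm(\xi_0)|\ge J/2.
\end{equation}

Now move $X,Y_\pm$ along geodesics of $M$ with arbitrary initial vectors $\xi,\xi_\pm$. The coordinate acceleration of $X$ is $h(\xi,\xi)\nu-\bar\Gamma_X(\xi,\xi)$, where $\bar\Gamma$ denotes the Christoffel symbols, and similarly for $Y_\pm$. Put $\zeta_\pm=\xi_\pm-\xi$. The inequality $r^2W''\le0$ reads
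\begin{align*}
rk_0h(\xi,\xi)\ge{}&r^2\mu\bar\nabla^2\chi(\xi,\xi)+\sum_\pm\big\{rk_\pm h(\xi_\pm,\xi_\pm)+D^2q_\pm(\zeta_\pm,\zeta_\pm)\big\}\\
&-\sum_\pm r\,\theta_\pm\big(\bar\Gamma_{Y_\pm}(\xi_\pm,\xi_\pm)-\bar\Gamma_X(\xi,\xi)\big).
\end{align*}
As $|Y_\pm-X|\le Cr$, the terms of the last sum are bounded by $C(r^2|\xi|^2+|\zeta_\pm|^2)$. As $\theta_\pm(\zeta_\pm)=-\theta_\pm(\xi)$, we have
\[
D^2q_\pm(\zeta_\pm,\zeta_\pm)\ge2\La\,\alpha_\pm(\zeta_\pm)^2-C|\zeta_\pm|^2\ge\La\,\theta_\pm(\xi)^2-C|\zeta_\pm|^2.
\]
Let $S_\pm$ be $rk_\pm$ times the Weingarten map at $Y_\pm$. With \eqref{chi} and $\mu\ge\La^2$ we obtain
\begin{equation}\label{var}
rk_0h(\xi,\xi)\ge\sum_\pm\Big\{\ip{S_\pm\xi_\pm,\xi_\pm}+\La\big(\theta_\pm(\xi)^2+r^2|\xi|^2\big)-C|\xi_\pm-\xi|^2\Big\}.
\end{equation}
Taking $\xi=\xi_\mp=0$ gives $S_\pm\le C$. By \eqref{basic}, $|S_\pm|\le C$.

\emph{Step 3: comparison of the curvatures.} Fix one of the signs and omit it. Let $\la_1\ge\dots\ge\la_n$ be the eigenvalues of $S$, so that $\la\in\Gamma$ and $F(\la)\ge cr$. Put $d(\xi)^2=\theta(\xi)^2+r^2|\xi|^2$. The vertical projection
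\[
\pi:T_XM\to T_YM,\qquad\pi\xi=\xi-\frac{\theta(\xi)}{\theta(\partial_z)}\,\partial_z,
\]
is an isomorphism, and
\begin{equation}\label{proj}
|\pi\xi-\xi|\le2d(\xi),\qquad\big|\ip{\pi\xi,\pi\xi}_Y-\ip{\xi,\xi}_X\big|\le Cd(\xi)|\xi|.
\end{equation}
In \eqref{var} we choose $\xi_\pm=(1+\ve S)\pi\xi$. Then
\begin{align*}
\ip{S\xi_\pm,\xi_\pm}&=\ip{(S+2\ve S^2+\ve^2S^3)\pi\xi,\pi\xi},\\
|\xi_\pm-\xi|^2&\le Cd(\xi)^2+C\ve^2\ip{S^2\pi\xi,\pi\xi}.
\end{align*}
Fix $\ve>0$ small, independently of $\La$, and in particular such that $2\ve|\la_i|\le1$ for all $i$. For large $\La$ the expression in braces in \eqref{var} is then at least
\[
B(\xi)=\ip{(S+\ve S^2)\pi\xi,\pi\xi}+\tfrac12\La\,d(\xi)^2.
\]
Let $\beta_1\ge\dots\ge\beta_n$ be the eigenvalues of the quadratic form $B$ with respect to the induced metric on $T_XM$. By \eqref{transv}, $\beta_1\ge c\La$ for large $\La$.

Let $\xi$ be a unit vector such that $\pi\xi$ lies in the span of the first $i$ eigenvectors of $S$. The numbers $\la_j+\ve\la_j^2$ are ordered like the $\la_j$, so \eqref{proj} gives
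\[
B(\xi)\ge\la_i+\ve\la_i^2-C|\la_i|\,d(\xi)+\tfrac12\La\,d(\xi)^2\ge\la_i+\tfrac12\ve\la_i^2
\]
for large $\La$. By the minimax principle, $\beta_i\ge\la_i+\frac12\ve\la_i^2$. Lemma \ref{growth} with $R=4/\ve$ now shows that $\beta\in\Gamma$ and $F(B)\ge c\La^{\epsilon_0}r$.

This holds for both signs, and $rk_0h\ge B_++B_-$ on $T_XM$. Monotonicity and superadditivity of $F$ yield
\[
Cr\ge rk_0F(X)\ge F(B_+)+F(B_-)\ge c\La^{\epsilon_0}r,
\]
which is false for large $\La$. Hence $T^*=\infty$.
\end{proof}

\section{$C^1$- and $C^2$-estimates---Asymptotic behaviour of the flow}\label{S6}

\begin{lem}\label{decay}
There is $\delta>0$ such that $\tv-1\le Ce^{-2\delta t}$.
\end{lem}

\begin{proof}
By \eqref{star} and \eqref{conf},
\[
\Phi^2\le Ce^{2\tp}\A\le C\Big(\sum F_i\hat\ka_i^2+u^{-2}\T\Big).
\]
Since $\tv$ is bounded, \eqref{vineq} shows that at a spatial maximum of $\tv$ either $\tv-1\le Cu^2\le Ce^{-2\ga t}$ or $\dot{\tv}\le-c(\tv-1)$. Hence $(\tv-1)e^{2\delta t}$ is bounded if $2\delta<\min(c,2\ga)$.
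\end{proof}

\begin{lem}\label{pinch}
We have $\ell\ka_1\le C$. Hence $\ell\ka$ stays in a compact subset of $\Gamma$.
\end{lem}

\begin{proof}
Let $\La=2C_0+4$ and $\phi=\La\tv+\mu\tu-(\ga+\frac1n)t$. Then $\log\ka_1+\phi$ differs from $\log(\ell\ka_1)$ by a bounded function. If it were unbounded above, it would have parabolic maxima at which both $t$ and $\ell\ka_1$ are arbitrarily large. There $\tv^2-1\le\La^{-2}$ by Lemma \ref{decay}, and \eqref{theta}--\eqref{utilde} give $|\nabla\phi|\le n\ka_1+C(1+\mu)\ell^{-1}\le2n\ka_1$. By Lemma \ref{C2},
\[
0\le-2\A+C\mu\ell^{-1}F+(C-c\mu)\ell^{-2}\T.
\]
If $\mu$ has been fixed large enough, \eqref{star} implies $\ell\ka_1\le C\mu$, a contradiction. The second claim follows from Lemma \ref{Fbound}.
\end{proof}

\section{Higher order estimates---Asymptotic behaviour of the flow}\label{S7}

From now on $D$ and all norms refer to $\bar\sigma$. We put
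\[
\ve=e^{-\ga t},\qquad P=\ve D\tu=Du,\qquad Q=\ve^2D^2\tu.
\]
In the model case $\sigma=\bar\sigma$, $\psi=0$, $\tg\tau f'=1$, the Weingarten map with respect to $\hat g$ is $-\tv(I-P\otimes P)^{-1}D^2u$, and $b=-\tv/(\tg u)$. By Lemma \ref{flem}, the general case differs from the model by terms which are $O(\ve^2)$ together with all their derivatives with respect to $(t,x,\tu,P,Q)$. So \eqref{scalar} takes the form
\begin{equation}\label{G}
\partial_t\tu=\cG(t,x,\tu,P,Q)=\cG_0(\tu,P,Q)+\ve^2\cG_1(t,x,\tu,P,Q),
\end{equation}
where
\[
\cG_0=\tu\left(\ga-\frac{\tg(1-|P|^2)}{F\big(I+\tg\tu(I-P\otimes P)^{-1}Q\big)}\right).
\]
For large $t$, all derivatives of $\cG_1$ are uniformly bounded as long as $(\tu,P,Q)$ ranges in a compact subset of the domain of $\cG_0$ with $\tu<0$. By Lemmas \ref{C0}, \ref{decay} and \ref{pinch}, our solution stays in such a set for large $t$. The matrix $\partial\cG/\partial Q$ is uniformly positive definite along it. Note that $\cG_0$ is a smooth function of $(\tu,P\otimes P,Q)$ which vanishes for $P=0$, $Q=0$.

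\begin{theorem}\label{higher}
For all $k\ge0$ we have $\|\tu\|_{C^k}\le C_k$ and $\|\partial_t\tu\|_{C^k}\le C_ke^{-2\ga t}$.
\end{theorem}

\begin{proof}
Consider \eqref{G} on the product of $[t_0-1,t_0]$ and a ball of radius $\ve(t_0)$, and dilate the ball to unit size. The result is a uniformly parabolic equation for $-\tu$ which is concave in the second derivatives. Its coefficients are smooth, and the solution is bounded in the parabolic $C^2$-norm, uniformly in $t_0$. The interior estimates of Krylov and Schauder give $\|\tu\|_{C^k}\le C_k\ve^{-k}$. Define
\[
a_k=\limsup_{t\to\infty}\frac{\log\|\tu(t,\cdot)\|_{C^k}}{\ga t}.
\]
Then $0=a_0\le a_k\le k$, and $a_1<1$ by Lemma \ref{decay}. The interpolation inequality $\|\tu\|_{C^k}^2\le C\|\tu\|_{C^{k-1}}\|\tu\|_{C^{k+1}}$ shows that the sequence $(a_k)$ is convex. Together with $a_k\le k$ this forces
\begin{equation}\label{slope}
a_{k+1}\le a_k+1\qquad\forall\,k\ge0.
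\end{equation}
In particular $a_2<2$. Thus $P\to0$, $Q\to0$, and $\partial\cG/\partial\tu\to0$, uniformly on $S_0$.

We prove $a_k=0$ by induction. Let $k\ge1$ and $a_{k-1}=0$. By \eqref{slope}, the $C^{k-1}$-norms of $\tu$, $P$ and $Q$ are $O(e^{\delta t})$ for every $\delta>0$. Differentiating \eqref{G} $k$ times and commuting derivatives, we find that $U=D^k\tu$ satisfies
\[
\partial_tU=\ve^2\frac{\partial\cG}{\partial Q_{ij}}D_iD_jU+\ve\frac{\partial\cG}{\partial P_i}D_iU+\frac{\partial\cG}{\partial\tu}U+\mathcal R.
\]
The remainder $\mathcal R$, which includes the commutators, is bounded by a polynomial in the three norms just mentioned. The maximum principle gives, for every $\delta>0$ and a.e.\ large $t$,
\[
\frac d{dt}\max|U|\le\delta\max|U|+C_\delta e^{\delta t}.
\]
Hence $a_k=0$.

Finally, the structure of $\cG_0$ implies $\|\partial_t\tu\|_{C^k}\le C_k\ve^2(1+\|\tu\|_{C^{k+2}})^{k+2}$. Since $a_{k+2}=0$, the right-hand side is integrable. So all norms $\|\tu\|_{C^k}$ are bounded, and the same inequality gives the second claim.
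\end{proof}

\section{Convergence of $\tilde u$}\label{S8}

\begin{proof}[Proof of Theorem \ref{main} (ii)--(iv)]
Part (ii) follows from Lemma \ref{C0} and Theorem \ref{higher}. For (iii) write
\[
e^{\frac2nt}g_{ij}=\big(e^{\tg f(u)}/|u|\big)^{2/\tg}(-\tu)^{2/\tg}e^{2\psi}(\sigma_{ij}-D_iuD_ju).
\]
We have $D\log(e^{\tg f(u)}/|u|)=y(u)D\tu/\tu$. By Lemma \ref{flem} and Theorem \ref{higher}, $e^{\tg f(u)}/|u|$ therefore converges to $\tg\sqrt m$ in $C^\infty(S_0)$. The product of the last two factors converges smoothly to $\bar\sigma_{ij}$.

For (iv), Theorem \ref{higher} gives $|\hat\ka_i|\le Ce^{-\ga t}$. By \eqref{conf},
\[
|h^j_i-\tfrac1nH\delta^j_i|\le Ce^{-\tp}e^{-\ga t}\le Ce^{(\frac1n-\ga)t}=Ce^{-\frac1{2n}(n+\omega-4)t}.
\]
Dividing by $F\ge ce^{(\ga+\frac1n)t}$ gives the other estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Start the flow at the time $t_0$ with $e^{-\ga t_0}=\la$ instead of at $0$. This divides $\tu_\infty$ by $\la$, and gives $\tu(t_0,\cdot)=\vp$. Let $s$ be a constant with $|s|\le\frac12\min|\vp|$. If $\la$ is small, then for $t\ge t_0$ the graph of $\ve(\vp+s)$ is admissible and
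\[
|\cG(t,x,\vp+s,\ve D\vp,\ve^2D^2\vp)|<2\ga C_1\ve^2,
\]
with $C_1$ independent of $s$ and $\la$. Thus $\vp\pm C_1(\la^2-\ve^2)$ are an upper and a lower barrier for \eqref{G}, and $|\tu-\vp|\le C_1\la^2$ for all $t\ge t_0$.
\end{proof}

\section{Singularities in finite time}\label{S9}

The initial hypersurface will be a smoothed wedge with almost null sides. The sides move slowly. As long as the edge is smooth it has to move faster, because $F$ stays bounded when only one principal curvature is large.

\begin{proof}[Proof of Theorem \ref{sing}]
Let $G(s)=F(s,1,\dots,1)$ and $G_\infty=\sup G$. We consider solutions $u=-w(t,x)$ which depend on one periodic space variable $x$. Their principal curvatures are a positive multiple of $(s,1,\dots,1)$, and \eqref{scalar} becomes
\begin{equation}\label{oneD}
\partial_tw=-\frac{\tg w(1-w'^2)}{G(s)},\qquad\text{where }s=1+\frac{\tg ww''}{1-w'^2}.
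\end{equation}
This equation is invariant under $w\mapsto\la w(t,x/\la)$. It therefore suffices to find one initial function of some period $L$, with $w>0$, $|w'|<1$ and $s>0$, for which $T^*<\infty$. We can then take $\la=1/(jL)$ with a large integer $j$. The curvature must become unbounded, since Lemmas \ref{C0} and \ref{C1} and the lower bound in Lemma \ref{Fbound} do not use \eqref{star}.

Choose $0<p<1$ with $(1-p^2)/G(\frac12)<1/G_\infty$, and solve
\[
a''=-\frac{1-a'^2}{2\tg a},\qquad a(0)=1,\quad a'(0)=p.
\]
For this function $s=\frac12$ and $1-a'^2=(1-p^2)a^{1/\tg}$. So $a$ is bounded above, and $a''\le-c$ while $a\ge1$. Hence $a$ reaches a maximum at some point $L/2$, about which it is symmetric. For small $\delta>0$ it is defined on $I=[-\delta,L+\delta]$, and the function
\[
\beta=\frac{\tg(1-a'^2)}{G(\frac12)}+\delta\qquad\text{satisfies}\qquad\beta(0)<\frac{\tg}{G_\infty}.
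\]
Put $\underline w=(1-t\beta)a$. We fix $t_1>0$ so small that $\underline w$ is an admissible strict subsolution of \eqref{oneD} on $[0,t_1]\times I$, that $\underline w(t,-\delta)<\underline w(t,\delta)$ for $t\le t_1$, and that
\begin{equation}\label{gap}
1-t_1\beta(0)>e^{-\tg t_1/G_\infty}.
\end{equation}

For small $\ve>0$ let $\zeta$ be smooth, even and convex, with $\zeta(y)=|y|$ for $|y|\ge\ve$. Let $w_0$ be the even $L$-periodic function which equals $\ve+a$ on $[\delta,L-\delta]$ and
\[
\ve+\tfrac12\big(a(x)+a(-x)\big)+\tfrac12\zeta\big(a(x)-a(-x)\big)\qquad\text{on }[-\delta,\delta].
\]
It is smooth, $w_0>a$ on $I$, and $w_0(0)\le1+2\ve$. Where the smoothing takes effect we have, as $\ve\to0$,
\[
w_0=1+o(1),\qquad|w_0'|\le p+o(1),\qquad w_0''\ge a''(0)-o(1).
\]
Thus $s\ge\frac12-o(1)$ everywhere, and the graph is spacelike and strictly convex.

Suppose that the solution $w$ with initial value $w_0$ exists on $[0,t_1]$. By uniqueness it is even and $L$-periodic. We claim that $w>\underline w$ on $[0,t_1]\times I$. A first contact cannot occur in the interior of $I$, because $\underline w$ is a strict subsolution. It cannot occur at $-\delta$, because up to that time
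\[
w(t,-\delta)=w(t,\delta)\ge\underline w(t,\delta)>\underline w(t,-\delta).
\]
By symmetry it cannot occur at $L+\delta$. This proves the claim, and so $w(t_1,0)>1-t_1\beta(0)$.

On the other hand $w'(t,0)=0$, and \eqref{oneD} gives $\partial_tw(t,0)\le-\tg w(t,0)/G_\infty$. Hence $w(t_1,0)\le(1+2\ve)e^{-\tg t_1/G_\infty}$. For small $\ve$ this contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
The quotients $H_j/H_{j-1}$, $j\le k$, are positive, strictly monotone and concave on $\Gamma_k$, and $H_j/H_{j-1}\le CH_j^{1/j}$ by the Maclaurin inequalities. So $F$ is of class $(C)$. If $\theta_1>0$, then $F_i\ge\theta_1F/H$, and Theorem \ref{main} applies. If $\theta_1=0$, then $F(s,1,\dots,1)$ is bounded, because $H_j(s,1,\dots,1)$ has degree exactly one in $s$ for every $j\ge1$. In this case Theorem \ref{sing} applies.
\end{proof}

\end{document}
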